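\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}

\title{Invariants of Transfer Maps: Liouville Integrability\\ and Its Failure for Quadrirational Yang--Baxter Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
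We determine the exact number of independent rational invariants of the transfer maps of the ten Yang--Baxter maps of the $F$-list and the $H$-list, for every number $k\geq3$ of variables and all pairwise distinct non-degenerate parameters. For the $H$-list, and for the $F$-list with $k$ even, this number is $\lfloor k/2\rfloor+1$, and we construct a Poisson structure for which the transfer maps are Liouville integrable. For the $F$-list with $k$ odd the number is $(k-1)/2$, so that Liouville integrability fails for every Poisson structure. Corresponding members of the two lists have the same transfer dynamics, up to a commuting involution, if and only if $k$ is even. This answers a question raised by Papageorgiou, Suris, Tongas and Veselov and by Kassotakis.

\medskip\noindent
{\it Mathematics Subject Classification:} 14E07; 14H70; 37K10
\end{abstract}

\section{Introduction}

Set theoretical solutions of the relation
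\[
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},
\]
whose study was proposed by Drinfeld \cite{Dr}, are known as {\it Yang--Baxter maps}. Veselov \cite{V03} attached to each reversible Yang--Baxter map $k$ commuting maps in $k$ variables, the {\it transfer maps}. Their integrability is the central question of the survey \cite{V07}. The basic examples on $\mathbb{CP}^1\times\mathbb{CP}^1$ are the five maps of the $F$-list, which Adler, Bobenko and Suris \cite{ABS} derived from pencils of conics, and the five maps of the $H$-list, which Papageorgiou, Suris, Tongas and Veselov \cite{PSTV} derived from the symmetries of these pencils. Both lists are recalled in Appendix~\ref{app}.

For the Adler map $H_{\rm V}$, Liouville integrability of the transfer maps comes from the theory of the dressing chain \cite{A93,VS,V07}. There are related results for polygon recutting \cite{Iz} and for periodic reductions of lattice KdV equations \cite{HKQT,HK}. Kassotakis \cite{K} proved that Adler's triad maps \cite{A06} are Liouville integrable and that they contain $H_{\rm I}$, $H_{\rm II}$ and $H_{\rm III}^A$, which settles the case $k=3$ for these three maps. For arbitrary $k$ he gave two invariants in separated variables for each member of the $H$-list. Lax matrices are available for both lists \cite{SV,KKN}, but they do not say how many spectral invariants are independent, or whether they commute. For $H_{\rm III}^A$ the lack of a Poisson structure is pointed out in \cite{Ko}.

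A second problem, raised in \cite{PSTV}, is whether the two lists lead to different transfer dynamics. At the end of \cite[Section~5]{K} the pairs $F_{\rm V}$, $H_{\rm V}$ and $F_{\rm III}$, $H_{\rm III}^A$ are said to have the same dynamics, because they give the same recurrences, and the other pairs are left open.

Here we solve both problems for all ten maps and all $k\geq3$. The transfer maps are Liouville integrable, except for the $F$-list with $k$ odd. In that case the motion is still linear on a Jacobian, but a typical orbit is dense in a variety of dimension $(k+1)/2$, which is more than half the dimension of the phase space. In particular, for odd $k$ the two lists are inequivalent, and this includes the two pairs just mentioned.

In Section~\ref{s2} we state the main theorem and reduce both lists to one family of twisted transfer maps. In Section~\ref{s3} we construct invariants and prove their independence. In Section~\ref{s4} we show that there are no others. Section~\ref{s5} contains the Poisson structures and completes the proof, and Section~\ref{s6} contains some conclusions.

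\section{Pencils of conics and transfer maps}\label{s2}

We use the following description of the two lists, from \cite{ABS} and \cite[Section~4]{PSTV}. Let $Q_\alpha\neq Q_\beta$ be smooth members of a pencil of plane conics. For $X\in Q_\alpha$ and $Y\in Q_\beta$, let $X'$ and $Y'$ be the second points of intersection of the line $XY$ with $Q_\alpha$ and $Q_\beta$ respectively. In suitable rational parametrisations, the map $F\colon(X,Y)\mapsto(X',Y')$ is one of $F_{\rm I},\dots,F_{\rm V}$, according to the type of the pencil. A {\it symmetry} is a projective involution $\sigma$ that preserves each conic of the pencil. The maps of the $H$-list are, up to M\"obius changes of the variables,
\begin{equation}\label{FH}
H_{ij}=\sigma_iF_{ij}\sigma_j=\sigma_jF_{ij}\sigma_i,
\end{equation}
where $\sigma_i$ acts as $\sigma$ on the $i$-th point. The two expressions agree because $\sigma_i\sigma_j$ commutes with $F_{ij}$.

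Throughout, $k\geq3$ and the parameters $p_1,\dots,p_k$ are {\it admissible}: the conics $Q_{p_i}$ are smooth and pairwise distinct. The transfer maps of $R$ act on $\cP=Q_{p_1}\times\dots\times Q_{p_k}\cong(\mathbb{CP}^1)^k$ by
\[
T_i^R=R_{i,i-1}\cdots R_{i1}\,R_{ik}\cdots R_{i,i+1},\qquad i=1,\dots,k.
\]
{\it Generic} will mean outside a proper algebraic subset, and {\it very general} outside a countable union of such subsets.

\begin{Definition}[cf.\ \cite{V91}]\label{def}
A birational map of $\cP$ is {\it Liouville integrable} if it preserves a rational Poisson structure, of generic rank $2r$, and $k-r$ functionally independent rational functions in involution.
\end{Definition}

Put $\hat\sigma=\sigma_1\sigma_2\cdots\sigma_k$ and $\Sigma=\prod_{j\ {\rm even}}\sigma_j$.

\begin{Theorem}\label{main}
Let $R$ belong to the $F$-list or the $H$-list. For every $k\geq3$, all admissible parameters and every integer $n\neq0$, the following holds.
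\begin{enumerate}
\item If $R$ is in the $H$-list, or if $k$ is even, each map $(T_i^R)^n$ has exactly $\lfloor k/2\rfloor+1$ independent rational invariants. The maps $T_1^R,\dots,T_k^R$ are Liouville integrable, with common invariants and a common Poisson structure of rank $2\lfloor(k-1)/2\rfloor$.
\item If $R$ is in the $F$-list and $k$ is odd, each map $(T_i^R)^n$ has exactly $(k-1)/2$ independent rational invariants, and it is not Liouville integrable.
\item If $k$ is even and $F$, $H$ are related by \eqref{FH}, then $\Sigma T_i^H\Sigma=\hat\sigma T_i^F=T_i^F\hat\sigma$ for all $i$. If $k$ is odd, no non-zero power of a transfer map of the $F$-list is birationally conjugate to a non-zero power of a transfer map of the $H$-list.
\end{enumerate}
\end{Theorem}

\subsection{Twisted transfer maps}

From now on $\sigma$ is a fixed symmetry or the identity, and $\tau\in\{\id,\sigma\}$. As in \cite{V03,K}, let $S_i^R=\pi_{i,i+1}R_{i,i+1}$ for $1\leq i<k$, where $\pi_{i,i+1}$ exchanges two points together with their parameters. We write $S_i=S_i^F$. Let
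\[
\pi_\tau\colon\ (X_1,\dots,X_k)\mapsto(\tau X_k,X_1,\dots,X_{k-1}),
\]
where the parameters again move with the points. These are birational maps between the spaces $\cP$ that belong to different orderings of the parameters. We define the {\it twisted transfer maps} by
\begin{equation}\label{tw}
T_i^\tau=S_{i-1}\cdots S_1\,\pi_\tau\,S_{k-1}\cdots S_i
=F_{i,i-1}\cdots F_{i1}\,\tau_i\,F_{ik}\cdots F_{i,i+1}.
\end{equation}
They commute with $\hat\sigma$.

\begin{Proposition}\label{gauge}
We have $T_i^F=T_i^{\id}$, and $\Sigma T_i^H\Sigma=\hat\sigma T_i^\tau$ with $\tau=\sigma^k$.
\end{Proposition}

\begin{proof}
For either list, $T_i^R=S^R_{i-1}\cdots S^R_1\pi_{\id}S^R_{k-1}\cdots S^R_i$. The product $\Sigma$ contains exactly one of $\sigma_i$, $\sigma_{i+1}$, so \eqref{FH} gives $\Sigma S_i^H\Sigma=S_i$. The map $\Sigma\pi_{\id}\Sigma$ sends $(X_1,\dots,X_k)$ to $(\sigma^{k+1}X_k,\sigma X_1,\dots,\sigma X_{k-1})$, so it equals $\hat\sigma\pi_\tau$.
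\end{proof}

We change the coordinate $\lambda$ on the pencil so that $Q_\infty$ is smooth and different from all $Q_{p_i}$, and we keep the notation $p_i$ for the new values. Then $V=\CC^3$ carries a non-degenerate symmetric form $(\cdot,\cdot)$ and a non-scalar self-adjoint operator $J$ such that $Q_\lambda=\{q_\lambda=0\}$, where
\[
b_\lambda(X,Y)=((\lambda-J)X,Y),\qquad q_\lambda(X)=b_\lambda(X,X).
\]
Put $\Delta(\lambda)=\det(\lambda-J)$ and $\Pi(\lambda)=\prod_{i}(\lambda-p_i)$. By admissibility, $\Pi$ is squarefree and coprime to $\Delta$.

A symmetry lifts to an orthogonal involution commuting with $J$. Up to sign, it is therefore the reflection in a non-isotropic eigenvector $Z$ of $J$. So we can represent $\tau$ by the operator that equals $-1$ on a non-degenerate $J$-invariant subspace $W$ and $+1$ on $W^\perp$, where $a:=\dim W$ has the parity of $k$. We put
\[
A(\lambda)=\det(\lambda-J|_W),\qquad g=\frac{k+a}2-1.
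\]
The four cases are listed in Table~\ref{tab}. We treat them together.

\begin{table}[h]\centering
\caption{The four kinds of twisted transfer maps.}\label{tab}\vspace{1mm}
\begin{tabular}{c|c|c|c|c|c|l}
\hline
$\tau$ & $k$ & $W$ & $a$ & $g$ & $k-g$ & describes\\ \hline
$\id$ & even & $0$ & $0$ & $k/2-1$ & $k/2+1$ & both lists\\
a symmetry & odd & $\CC Z$ & $1$ & $(k-1)/2$ & $(k+1)/2$ & the $H$-list\\
a symmetry & even & $Z^\perp$ & $2$ & $k/2$ & $k/2$ & see Remark~\ref{ent}\\
$\id$ & odd & $V$ & $3$ & $(k+1)/2$ & $(k-1)/2$ & the $F$-list\\ \hline
\end{tabular}
\end{table}

\section{Invariants of the twisted transfer maps}\label{s3}

\subsection{The monodromy}

The Lax matrix of \cite{SV} is the involution that a point induces on the conic $Q_\lambda$. We lift it to the Clifford algebra of the pencil, a standard object in the study of families of quadrics \cite{Ku}. Quaternionic polynomials play a similar role for recutting in \cite{Iz}.

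Let ${\rm Cl}$ be the $\CC[\lambda]$-algebra generated by $V$ with relations $XY+YX=2b_\lambda(X,Y)$. Antisymmetrisation identifies it with $(\Lambda V)[\lambda]$. In a product of $k$ vectors, the component in $\Lambda^jV$ has degree at most $(k-j)/2$. Such a product is thus a section of the rank $4$ bundle
\[
\mathcal{C}_k=\bigoplus_{j\equiv k\ ({\rm mod}\ 2)}\Lambda^jV\otimes\cO\big((k-j)/2\big)
\]
on the projective $\lambda$-line. Multiplication is a bundle map $\mathcal{C}_k\otimes\mathcal{C}_l\to\mathcal{C}_{k+l}$. Over $\lambda=\infty$ it is the Clifford multiplication of $(\cdot,\cdot)$, so this value needs no separate treatment. Accordingly, roots of polynomials are counted on the projective line.

Let $N\mapsto N^*$ reverse the order of the factors, and let $\langle N,N'\rangle$ be the scalar part of $NN'^*$. This is an $\cO(k)$-valued symmetric form on $\mathcal{C}_k$, and $NN^*=\langle N,N\rangle$. On $\Lambda^jV$ it is the Gram determinant of $b_\lambda$, and different $j$ are orthogonal.

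We discard the base points of the pencil and represent $X\in Q_p$ by a vector with $(X,X)=1$, unique up to sign. Then $X^2=\lambda-p$. We write
\[
r_X(Y)=-XYX^{-1}=Y-\frac{2b_\lambda(X,Y)}{\lambda-p}X.
\]
This reflection is regular and invertible at every $\lambda\neq p$, including $\lambda=\infty$.

Choose an orthonormal basis $z_1,z_2,z_3$ whose first $a$ vectors span $W$, and put $\Gamma=z_1\wedge\dots\wedge z_a$, with $\Gamma=1$ for $a=0$. Then $\langle\Gamma,\Gamma\rangle=A$ and $\Gamma X=(-1)^a\tau(X)\Gamma$. The other three monomials of the same parity are orthogonal to $\Gamma$, and they span a subbundle $\cF\subset\mathcal{C}_k$. Write
\[
N=X_1X_2\cdots X_k=t\,\Gamma^*+N_0,\qquad N_0\in H^0(\cF),\qquad \deg t\leq\frac{k-a}2,
\]
and put $f=At^2-\Pi$. Since $\langle N,N\rangle=\Pi$, we have $\langle N_0,N_0\rangle=-f$. The {\it monodromy} is
\[
M=N\Gamma=At+\omega,\qquad \omega=N_0\Gamma\in(\Lambda^2V)[\lambda],\qquad \omega^2=Af.
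\]
Conjugation by $M$ acts on vectors as $G=r_{X_1}\cdots r_{X_k}\tau$. In the two-dimensional representation of the even Clifford algebra, $M$ has eigenvalues $At\pm y$, where $y^2=Af$. Hence $G$ has eigenvalues $1,\nu,\nu^{-1}$, where
\begin{equation}\label{nu}
\nu=\frac{At+y}{At-y},\qquad \nu+\nu^{-1}=2+\frac{4f}{\Pi}.
\end{equation}
The polynomial $t$ is defined up to sign, and the coefficients of $t^2$ are rational functions on $\cP$. To fix the sign we work on one irreducible component of the space of normalised vectors $(X_1,\dots,X_k)$.

\begin{Proposition}\label{lax}
The following holds.
\begin{enumerate}
\item The maps $S_i$ preserve $M$ up to sign, and hence they preserve $G$.
\item With $Y=\tau X_k$, we have $M\circ\pi_\tau=\pm YMY^{-1}$ and $G\circ\pi_\tau=r_YGr_Y$. Also $G\circ\hat\sigma=\sigma G\sigma$.
\item The polynomial $t^2$ is invariant under $S_i$, $\pi_\tau$ and $\hat\sigma$.
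\end{enumerate}
\end{Proposition}

\begin{proof}
1. Let $X\in Q_\alpha$, $Y\in Q_\beta$, and write $2b_\lambda(X,Y)=c(\lambda-\beta)+d(\lambda-\alpha)$ with constants $c$, $d$. Expanding, we find
\begin{gather*}
(X-cY)^2=(1-cd)(\lambda-\alpha),\qquad (Y-dX)^2=(1-cd)(\lambda-\beta),\\
(Y-dX)(X-cY)=-(1-cd)XY.
\end{gather*}
So $X-cY$ and $Y-dX$ represent $X'$ and $Y'$, and after normalisation $Y'X'=\pm XY$.

2. We have $M=\pm X_1\cdots X_{k-1}\Gamma Y$ and $M\circ\pi_\tau=YX_1\cdots X_{k-1}\Gamma$. The last claim follows from $r_{\sigma X}=\sigma r_X\sigma$.

3. By \eqref{nu}, the trace of $G$ determines $t^2$.
\end{proof}

\subsection{The singular conics}

We call a root $e$ of $\Delta$ {\it exceptional} if $q_e$ has rank one and $A(e)\neq0$. Such a root is multiple, so there is at most one. Put $\epsilon=1$ if there is one, and $\epsilon=0$ otherwise.

For an exceptional root write $q_e=\ell^2$ and $K=\ker\ell$. Then $K\subset W^\perp$, so $a\leq1$. With $X_{k+1}=Z$ when $a=1$, define a vector in separated variables by
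\[
\xi=\sum_{i=1}^{k+a}(-1)^{i-1}\frac{X_i}{\ell(X_i)}\in K.
\]
The map $\xi\colon\cP\dashrightarrow K$ is dominant. Indeed, in the affine plane $\ell=1$ the tangents to $Q_{p_1}$ and $Q_{p_2}$ at generic points are not parallel.

\begin{Lemma}\label{sing}
Let $e$ be a root of $\Delta$.
\begin{enumerate}
\item If $e$ is not exceptional, then $f(e)\neq0$ at a generic point of $\cP$.
\item If $e$ is exceptional, then $f(e)=0$ identically and $f'(e)\neq0$ generically. The maps $S_i$, $\pi_\tau$, $\hat\sigma$ send $\xi$ to $\xi$, $-\xi$, $\pm\sigma\xi$ respectively.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. If $A(e)=0$, then $f(e)=-\Pi(e)\neq0$. Otherwise $q_e$ has rank two. If $f(e)=0$, then $G(e)$ is unipotent by \eqref{nu}. It then induces the identity on the plane $V/\ker q_e$, since ${\rm O}(2,\CC)$ has no other unipotent element. This cannot hold identically, because the reflection induced by $r_{X_1}$ on that plane varies with $X_1$.

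2. The form $\langle\cdot,\cdot\rangle$ on $\Lambda^2V$ is divisible by $\lambda-e$, and $\langle\omega,\omega\rangle=-Af$. So $f(e)=0$.

Now work at $\lambda=e$, where $\Lambda^2K$ is an ideal of the even Clifford algebra. For vectors $X$, $\tilde X$, $Y$ on which $\ell=1$, we have $X\tilde X\equiv1+(X-\tilde X)\wedge Y$ modulo $\Lambda^2K$. The product of two elements of $K\wedge Y$ lies in $\Lambda^2K$. Therefore
\begin{equation}\label{Me}
M(e)\equiv m(1+\xi\wedge Y)\pmod{\Lambda^2K},\qquad m^2=A(e)\Pi(e).
\end{equation}
By Proposition~\ref{lax}, this gives the action of $S_i$ and $\pi_\tau$ on $\xi$. The action of $\hat\sigma$ follows from $\ell\circ\sigma=\pm\ell$.

If $\xi\neq0$, then $\Lambda^2K=\xi\wedge K$, so by \eqref{Me} we can choose $Y$ with $\ell(Y)=1$ and $\omega(e)=m\,\xi\wedge Y$. Then
\[
-A(e)f'(e)=m^2\frac{d}{d\lambda}\Big|_{\lambda=e}\big(q_\lambda(\xi)q_\lambda(Y)-b_\lambda(\xi,Y)^2\big)=m^2(\xi,\xi).
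\]
This is generically non-zero, since $V$ contains no isotropic plane.
\end{proof}

\subsection{Functional independence}

Let $B$ be the space of polynomials of degree at most $(k-a)/2$ if $\epsilon=0$. If $\epsilon=1$, then $t(e)$ is a constant with $A(e)t(e)^2=\Pi(e)$, and we let $B$ be the affine hyperplane of polynomials with this value at $e$. In both cases
\[
\dim B=k-g-\epsilon.
\]

\begin{Proposition}\label{dom}
The polynomials $t$ that arise from points of $\cP$ form a dense subset of $B$.
\end{Proposition}

\begin{proof}
We show that the generic fibre of $t$ has dimension at most $g+\epsilon$.

(1) {\it The product $N$ determines the points $X_i$.} At $\lambda=p_1$ the factors $X_2,\dots,X_k$ are invertible. So $YN(p_1)=0$ for a vector $Y$ exactly when $YX_1=0$, that is, when $Y$ is proportional to $X_1$. We cancel $X_1$ and continue.

It is therefore enough to bound the dimension of the variety $\{N_0\colon\langle N_0,N_0\rangle=-f\}$ at the element $N_0$ given by a generic point of $\cP$. Its tangent space there is contained in $H^0(\cK)$, where $\cK$ is the kernel of
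\[
\varphi=\langle N_0,\cdot\,\rangle\colon\ \cF\to\cO(k).
\]

(2) {\it Generically $\varphi$ has exactly $\epsilon$ zeros, counted with multiplicity.} Since $\varphi(N_0)=-f$, Lemma~\ref{sing} shows that $\varphi$ does not vanish at a non-exceptional root of $\Delta$, and that it has at most a simple zero at an exceptional one. It does vanish at the latter, because $A\varphi(N')=\langle\omega,N'\Gamma\rangle$ is a pairing of bivectors.

If $\Delta(\lambda_0)\neq0$, the form on $\cF$ is non-degenerate at $\lambda_0$. A zero of $\varphi$ then means that $N(\lambda_0)$ is a multiple of $\Gamma$. This is impossible for $\lambda_0=p_i$, where $N$ is non-zero and has norm zero. For any other $\lambda_0$, it makes $X_1X_2$ proportional to $\Gamma(X_3\cdots X_k)^{-1}$. This determines the line $X_1\wedge X_2$ and leaves finitely many choices for $X_1$, $X_2$. Such configurations depend on at most the $k-1$ parameters $\lambda_0,X_3,\dots,X_k$, so they are not generic.

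(3) {\it Generically $Af$ is not a square.} Being a square is a closed condition, so one example suffices. Work at $\lambda=p_1$. Choose $X_1,X_3,\dots,X_k$ so that $\tilde X=r_{X_3}\cdots r_{X_k}\tau X_1\in Q_{p_1}$ is not a base point. The chord $X_1\tilde X$, or the tangent if the two points coincide, contains no base point. Let $X_2$ be a point where it meets $Q_{p_2}$.

Then $r_{X_2}\tilde X$ is proportional to $X_1$, so $X_2\cdots X_k\Gamma$ commutes with $X_1$ up to a scalar. As $X_1^2=0$, we get $M(p_1)^2=0$, and hence $t(p_1)=0$. Thus $p_1$ is a simple root of $Af$.

(4) The bundle $\mathcal{C}_k$ has degree $2k-3$, so $\deg\cF=2k-3-(k-a)/2=k+g-2$. By (2),
\[
\cK=\cO(d_1)\oplus\cO(d_2),\qquad d_1\geq d_2,\qquad d_1+d_2=g-2+\epsilon.
\]
Consider the bundle map
\[
\Phi\colon\ \mathcal{C}_k\to\mathcal{C}_{2k+a}=\mathcal{C}_k(g+1),\qquad \Phi(N')=N_0\Gamma N'-N'\Gamma N_0.
\]
Over $\CC(\lambda)$, the map $N'\mapsto N'\Gamma$ identifies $\cK$ with the space of bivectors $\beta$ orthogonal to $\omega$. It turns $\Phi$ into $\beta\mapsto[\omega,\beta]=2\omega\beta$. So $\Phi$ maps $\cK$ to $\cK(g+1)$, and $\Phi^2=4Af$ on $\cK$.

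By (3), $\Phi$ has no invariant line subbundle. Its component $\cO(d_1)\to\cO(d_2+g+1)$ is therefore non-zero, and $d_1-d_2\leq g+1$. It follows that $2d_2\geq\epsilon-3$, so $d_2\geq-1$. Hence $\dim H^0(\cK)=d_1+d_2+2=g+\epsilon$.
\end{proof}

\begin{Corollary}\label{inv}
The maps $S_i$, $\pi_\tau$ and $\hat\sigma$ have $k-g$ common independent rational invariants. They are
\[
I_j=t(\zeta_j)^2,\qquad j=1,\dots,k-g-\epsilon,
\]
for any distinct numbers $\zeta_j$ with $\Delta(\zeta_j)\neq0$, together with a polynomial $I_0$ in $\xi$ when $\epsilon=1$.
\end{Corollary}

\begin{proof}
Only $I_0$ remains to be constructed. Write $\ell=(w,\cdot)$, so that $e-J=w\,(w,\cdot)$. Consider the one-parameter group of rotations generated by $X\mapsto w\times X$. It fixes $w$, and so it commutes with $J$. It also fixes $W$ pointwise, because $W=(e-J)W\subset\CC w$. Hence it acts on $\cP$ and preserves $t$.

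Its action on $\xi\in K=w^\perp$ is non-trivial. The polynomials on $K$ that are invariant under the finite group $\{\pm1,\pm\sigma\}$ separate the orbits of that group. So one of them is not invariant under the rotations, and we take it as $I_0$. It is independent of the other $I_j$, and it is an invariant by Lemma~\ref{sing}.
\end{proof}

\section{Spectral curves and orbits}\label{s4}

We first describe the multiple roots of $f=At^2-\Pi$ for $t\in B$. Put $\tilde f=f/(\lambda-e)^\epsilon$, where $e$ is the exceptional root if there is one.

\begin{Lemma}\label{disc}
For generic $t\in B$ the polynomial $f$ is squarefree. If $\dim B\geq2$, then outside a subset of codimension two it has at most one multiple root, and that root is double.
\end{Lemma}

\begin{proof}
The tangent vectors to $B$ are $\delta t=(\lambda-e)^\epsilon u$ with $\deg u<\dim B$, and $\delta\tilde f=2Atu$. At a multiple root $\rho$ of $f$ we have $A(\rho)t(\rho)\neq0$, because $\Pi$ is squarefree and coprime to $A$.

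Suppose that a multiple root $\rho$ persists along a subvariety of $B$. Differentiating $\tilde f(\rho)=0$ at a generic point of the subvariety gives $u(\rho)=0$ for its tangent vectors. Here either $\tilde f'(\rho)=0$, or $\rho=e$ is constant. If $\rho$ has multiplicity at least three in $f$, differentiating $\tilde f'(\rho)=0$ gives $u'(\rho)=0$ as well. So a multiple root imposes one condition on $u$. When $\dim B\geq2$, two multiple roots or a triple root impose two independent conditions.
\end{proof}

Let $t\in B$ be generic, and let $C$ be the smooth projective model of the {\it spectral curve}
\[
y^2=A(\lambda)\big(A(\lambda)t(\lambda)^2-\Pi(\lambda)\big).
\]
The right-hand side has degree $2g+2$. The function field is $\CC(\lambda,\nu)$, so $C$ depends only on $t^2$. Over $\lambda=p_i$ lie a simple zero $P_i$ and a simple pole $\bar P_i$ of $\nu$.

If $A$ is squarefree, then $C$ has genus $g$, and we put $\fm=0$. If $A$ has a multiple root, then $a\geq2$ and $C$ has genus $g-1$. In this case we let $\fm$ be the fibre of $\lambda$ over that root, so $\fm=E+\bar E$ for a double root and $\fm=2E$ for a triple root. In all cases $C$ has positive genus.

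Let $\cJ$ be the generalised Jacobian of $(C,\fm)$. It is the group of divisors of degree zero disjoint from $\fm$, modulo the divisors of functions congruent to $1$ modulo $\fm$. We use the following facts from \cite[Chapter~V]{Se}.
\begin{itemize}
\item $\cJ$ is a connected algebraic group of dimension $g$, generated by the image of the Abel map.
\item For $\fm=E+\bar E$ it is an extension of ${\rm Jac}(C)$ by $\mathbb{G}_m$, and for $\fm=2E$ an extension by $\mathbb{G}_a$.
\item Its invariant $1$-forms pull back to the differentials with poles bounded by $\fm$, and integration of these identifies $\cJ$ with $\CC^g$ modulo periods.
\end{itemize}
In our case these differentials have the basis $\lambda^jd\lambda/y$, $0\leq j<g$.

\subsection{Linearisation}

We follow the usual eigenvector method for refactorisation maps \cite{MV}. The point that needs attention is the behaviour at $\fm$. The eigenvector of $G$ with eigenvalue $\nu$ defines a morphism $\psi\colon C\to\mathbb{P}(V)$. Since $\nu^2\neq1$, it satisfies $q_\lambda(\psi)=0$. Fix a generic linear form $\eta$ on $V$, and let $D$ be the pull-back under $\psi$ of the line $\eta=0$. At a generic point of $\cP$, the divisor $D$ is disjoint from $\fm$.

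\begin{Proposition}\label{lin}
The following holds.
\begin{enumerate}
\item The maps $S_i$ preserve $D$. If $a\leq1$, then $\hat\sigma$ preserves the class of $D$.
\item In $\cJ$ we have $[D\circ\pi_\tau-D]=[\bar P_k-P_k]$. Consequently
\[
[D\circ T_i^\tau-D]=\delta_i:=[\bar P_i-P_i].
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
1. The maps $S_i$ preserve $G$. The map $\hat\sigma$ replaces $\psi$ by $\sigma\psi$, and $\fm=0$ when $a\leq1$.

2. By Proposition~\ref{lax}, $\pi_\tau$ replaces $\psi$ by $r_Y\psi$, where $Y=\tau X_k$. The matrix $r_Y$ is regular and invertible for $\lambda\neq p_k$. Near $p_k$ we have $G=G'r_Y$ with $G'$ regular and invertible, so $r_Y\psi=\nu\,G'^{-1}\psi$. Thus the function $\chi=\eta(r_Y\psi)/\eta(\psi)$ has divisor
\[
D\circ\pi_\tau-D+P_k-\bar P_k.
\]

It remains to show that $\chi\equiv1$ modulo $\fm$ when $A$ has a multiple root $e$. The reflection $r_Y$ at $\lambda=e$ is the identity on $\ker q_e$. So it suffices to show that a local non-vanishing representative of $\psi$ takes values in $\ker q_e$ modulo $\lambda-e$.

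Suppose first that $e$ is a root of $\Delta/A$. Then $a=2$ and $\fm=E+\bar E$. Moreover $e$ is an eigenvalue of $J$ on both $W$ and $W^\perp$, so $q_e$ has rank one. The claim follows from $q_e(\psi(E))=q_e(\psi(\bar E))=0$.

Otherwise put $v=N_0$ if $a=3$, and $v=N_0z_3$ if $a=2$. This is a vector with $q_\lambda(v)=-f\Delta/A$, which does not vanish at $e$. Its product with the central element $z_1\wedge z_2\wedge z_3$ is $\omega\Delta/A$. Hence $v$ commutes with $M$, so $Gv=v$ and $b_\lambda(v,\psi)=0$.

If $q_e$ has rank one, the $b_e$-orthogonal complement of $v(e)$ is $\ker q_e$, and we are done. If it has rank two, we choose local linear coordinates on the $b_\lambda$-orthogonal complement of $v$ in which $q_\lambda=u_1^2+(\lambda-e)^ju_2^2$, where $j={\rm ord}_e\Delta\geq2$. Then $q_\lambda(\psi)=0$ shows that $\lambda-e$ divides $u_1(\psi)$, as required.

The formula for $T_i^\tau$ now follows from \eqref{tw}.
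\end{proof}

\subsection{Density of the orbits}

The parameters $p_i$ are fixed, so the spectral curves form only a small family of hyperelliptic curves. The next statement therefore needs a direct proof.

\begin{Proposition}\label{dense}
For very general $t\in B$, every non-zero multiple of $\delta_i$ generates a Zariski dense subgroup of $\cJ$.
\end{Proposition}

\begin{proof}
Take a generic line $t=t_0+st_1$ in $B$, and regard $C$ as a curve over $\mathbb{K}=\CC(s)$. The function $\mu=At+y$ satisfies
\begin{equation}\label{mu}
\mu^2-2A(t_0+st_1)\mu+A\Pi=0.
\end{equation}
This equation is linear in $s$. So the total space of the family is a rational surface, with function field $\CC(\lambda,\mu)$.

(1) {\it ${\rm Jac}(C)$ has no proper non-zero abelian subvariety defined over $\mathbb{K}$.} We may assume that $C$ has genus at least two. Then $\tilde f$ has at least three roots, and either $\dim B\geq2$ or $k=a=3$. An abelian subvariety over $\mathbb{K}$ gives a decomposition $H_1(C_s,\mathbb{Q})=U\oplus U'$ that is orthogonal for the intersection form and invariant under the monodromy of the family. We must show that one summand is zero.

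The roots of $f$ never meet those of $A$. So at a finite value of $s$ the curve degenerates only when roots of $f$ collide. If two roots collide, the Picard--Lefschetz formula \cite{AGV} gives the local monodromy as $\Theta(x)=x+n(x\cdot\gamma)\gamma$ with $n\neq0$. Here $\gamma$ is the cycle over an arc joining the two roots.

By Lemma~\ref{disc}, the only other possibility is a triple root when $k=a=3$. Then $t$ is a constant, $f=t^2\Delta-\Pi$, and $\partial f/\partial s\neq0$ at that root. This is the standard smoothing of a cusp. It has two vanishing cycles, over two arcs that connect the three roots, and $\Theta$ acts on their span with primitive sixth roots of unity as eigenvalues.

In both cases the span $L$ of the local vanishing cycles is the image of $\Theta-1$, and it is irreducible over $\mathbb{Q}$ under $\Theta$. Since $L=(\Theta-1)U\oplus(\Theta-1)U'$, it lies in $U$ or in $U'$.

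Choose loops around the finite critical values that generate the fundamental group of their complement in $\CC$. Form the graph whose vertices are the roots of $f$ and whose edges are the corresponding arcs. For a generic line, the curve $\tilde f(s,\lambda)=0$ has no component on which $\lambda$ is constant. It is thus birational to the irreducible curve $A(\lambda)\rho^2=\Pi(\lambda)$, by $\rho=t_0+st_1$. So the roots of $\tilde f$ are permuted transitively, and all edges lie in one connected component, which has at least three vertices.

Any two edges are therefore joined by a chain of edges in which consecutive members share exactly one vertex. The cycles over such consecutive arcs have odd intersection number, so they lie in the same summand. Hence all vanishing cycles lie in one summand, say $U$, and the monodromy acts trivially on $U'$.

By Deligne's theorem \cite[Th\'eor\`eme~4.1.1]{De}, every monodromy invariant class in $H^1(C_s,\mathbb{Q})$ is the restriction of a class on a smooth compactification of the total space. That surface is rational, so its first cohomology vanishes. By Poincar\'e duality, $U'=0$.

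(2) {\it No non-zero multiple of $\bar P_i-P_i$ is principal, and the same holds for $E-\bar E$ when $\fm=E+\bar E$.} First, the left-hand side of \eqref{mu} is irreducible for every finite $s$, because $Af$ is never a square. Indeed, for odd $a$ the polynomial $A$ has odd degree and is coprime to $f$. For even $a$ we have $k\geq4$ and $\dim B\geq2$, so $f$ has a simple root by Lemma~\ref{disc}.

Suppose that one of these divisors has a principal non-zero multiple. Being defined over $\mathbb{K}$, this multiple is the divisor of some $\chi\in\mathbb{K}(C)=\CC(\lambda,\mu)$. On each curve of zeros or poles of $\chi$ in the $(\lambda,\mu)$-plane, $\lambda$ or $s$ is constant. Such a curve is a line $\lambda={\rm const}$, the line $\mu=0$, or a curve \eqref{mu} with $s=s_0$. The equation of the last one equals $2At_1\mu\,(s-s_0)$. Therefore
\[
\chi=\mu^j\chi_1(\lambda)\chi_2(s)
\]
with $j\in\mathbb{Z}$ and rational functions $\chi_1$, $\chi_2$.

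Take $l\neq i$. The function $\mu$ has a simple zero at $P_l$ and no zero at $\bar P_l$, whereas $\chi$ has order zero at both points. Hence $j=0$, and the divisor of $\chi$ is invariant under the hyperelliptic involution. This is a contradiction.

(3) Let $\mathcal{G}$ be the identity component of the Zariski closure of $\mathbb{Z}\delta_i$ in $\cJ$. It is defined over $\mathbb{K}$. By (2) its image in ${\rm Jac}(C)$ is non-zero, and by (1) that image is all of ${\rm Jac}(C)$.

Suppose that $\mathcal{G}\neq\cJ$. Then $\fm\neq0$, and $\cJ/\mathcal{G}$ is $\mathbb{G}_m$ or $\mathbb{G}_a$ according as $\fm=E+\bar E$ or $\fm=2E$. Composing the Abel map with the projection to $\cJ/\mathcal{G}$ gives a non-constant function $\chi$ on $C$. In the first case the divisor of $\chi$ is a non-zero multiple of $E-\bar E$, which contradicts (2). In the second case the poles of $d\chi$ are bounded by $2E$, so $\chi$ has a single simple pole, which is impossible in positive genus. Thus $\delta_i$ generates a dense subgroup over $\mathbb{K}$. So does each of its non-zero multiples, because $\cJ$ is connected.

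(4) Let $\Bbbk\subset\CC$ be a countable algebraically closed field over which $A$, $\Pi$ and $B$ are defined. Choose the coordinates of $t_0$, $t_1$, and a complex value of $s$, algebraically independent over $\Bbbk$. Zariski density is unaffected by field extensions, so the statement holds at the resulting point of $B$. All points of $B$ with coordinates algebraically independent over $\Bbbk$ are conjugate to this one under ${\rm Aut}(\CC/\Bbbk)$. The statement therefore holds at all of them.
\end{proof}

\begin{Theorem}\label{count}
Let $n\neq0$. The orbit of a very general point under $(T_i^\tau)^n$ has Zariski closure of dimension $g$, and $(T_i^\tau)^n$ has exactly $k-g$ independent rational invariants. On a generic level set of the invariants $I_j$, the map to $\cJ$ defined by $D$ has generic rank $g$.
\end{Theorem}

\begin{proof}
There is a dense Zariski open set $\mathcal{U}\subset\cP$ on which the $dI_j$ are independent, the pairs $(C,D)$ form a flat family with $D$ disjoint from $\fm$, and Proposition~\ref{lin} applies. Let $x$ be very general. Then its whole orbit lies in $\mathcal{U}$, and by Proposition~\ref{dom} we may apply Proposition~\ref{dense} to $t(x)$.

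Let $\mathcal{L}\subset\mathcal{U}$ be the level set through $x$ of $t^2$, and of $I_0$ if $\epsilon=1$. It is smooth of dimension $g$ and contains the orbit. The morphism
\[
\mathcal{L}\to\cJ,\qquad x'\mapsto[D(x')-D(x)],
\]
sends the orbit under $(T_i^\tau)^n$ onto the dense subgroup $n\mathbb{Z}\delta_i$. So the orbit closure has dimension $g$, and this morphism has rank $g$ at some point. The rank condition is open on the irreducible variety $\mathcal{U}$, which gives the last statement.

If there are $m$ independent rational invariants, a very general orbit lies in a level set of dimension $k-m$. Hence $m\leq k-g$, and Corollary~\ref{inv} shows that this bound is attained.
\end{proof}

\section{Poisson structures and Liouville integrability}\label{s5}

The construction below uses a two-form written in the coordinates of the divisor $D$, a standard device of finite-gap theory (see, e.g., \cite{KP}). It requires a polynomial of degree $k-2g=2-a$, so it is available precisely when $a\leq2$.

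\begin{Proposition}\label{pois}
Let $a\leq2$. For each ordering of the parameters, $\cP$ carries a rational Poisson structure of rank $2g$ with the following properties.
\begin{enumerate}
\item The invariants $I_j$ are in involution.
\item The maps $S_i$ and $\pi_\tau$ are Poisson. If $a\leq1$, so is $\hat\sigma$.
\end{enumerate}
In particular, the maps $T_i^\tau$ are Liouville integrable.
\end{Proposition}

\begin{proof}
With $\zeta_j$ as in Corollary~\ref{inv}, put
\[
h(\lambda)=(\lambda-e)^\epsilon\prod_{j=1}^{2-a-\epsilon}(\lambda-\zeta_j).
\]
We call {\it leaves} the level sets of the $2-a$ invariants $I_j$ with $1-\epsilon\leq j\leq2-a-\epsilon$. They have dimension $2g$. Locally on a leaf,
\[
t=t_*+h\,\big(c_0+c_1\lambda+\dots+c_{g-1}\lambda^{g-1}\big),
\]
where $t_*$ is fixed. The functions $c_j$ are independent, and the remaining invariants are functions of them.

Let $(\lambda_m,\nu_m)$ be the points of $D$, repeated according to multiplicity. As $\eta$ is generic, they generically avoid $\lambda=\infty$ and the roots of $A\Pi hf$. Define
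\begin{equation}\label{Om}
\Omega=\sum_m\frac{d\lambda_m\wedge d\nu_m}{2A(\lambda_m)h(\lambda_m)\,\nu_m}.
\end{equation}
This expression is symmetric in the points of $D$, so it is a rational two-form on $\cP$.

1. By \eqref{nu}, at fixed $\lambda$ we have $d\nu/\nu=2A\,dt/y$. So on a leaf
\[
\Omega=\sum_{j=0}^{g-1}\sum_m\frac{\lambda_m^j\,d\lambda_m}{y_m}\wedge dc_j.
\]
Introduce the Abel sums $\theta_j=\sum_m\int^{(\lambda_m,y_m)}\lambda^jd\lambda/y$, with lower limit over a fixed value of $\lambda$. The expression
\begin{equation}\label{sym}
\frac{\partial}{\partial c_l}\,\frac{\lambda^j}{y}=-\frac{A^2t\,h\,\lambda^{j+l}}{y^3}
\end{equation}
is symmetric in $j$ and $l$. The terms of $\sum_jd\theta_j\wedge dc_j$ that come from differentiating the integrands therefore cancel, and on a leaf
\[
\Omega=\sum_{j=0}^{g-1}d\theta_j\wedge dc_j.
\]
By Theorem~\ref{count}, the functions $\theta_j$, $c_j$ are local coordinates at a generic point of a generic leaf. So $\Omega$ is symplectic there. Its inverse along the leaves is a rational Poisson structure of rank $2g$ on $\cP$. The invariants that define the leaves are Casimir functions, and $\{c_j,c_l\}=0$.

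2. All the maps in question preserve the leaves and $t^2$. We choose the local sign of $t$ so that they preserve the $c_j$. By Proposition~\ref{lin}, each of them changes $\theta_j$ by
\[
w_j(c)=\int_\gamma\frac{\lambda^jd\lambda}{y},
\]
where $\gamma$ is a cycle or a chain with boundary $\bar P_k-P_k$. The endpoints lie over the constant value $\lambda=p_k$. So the projection of $\gamma$ to the $\lambda$-line can be kept fixed as $c$ varies locally. By \eqref{sym}, $\partial w_j/\partial c_l=\partial w_l/\partial c_j$. Hence $\sum_jdw_j\wedge dc_j=0$, and the symplectic forms of the leaves are preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{gauge}, the transfer maps of the $F$-list are the maps $T_i^{\id}$. Those of the $H$-list are simultaneously conjugate to the maps $\hat\sigma T_i^\tau$ with $\tau=\sigma^k$. The values of $a$ and $g$ are given in Table~\ref{tab}.

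By Corollary~\ref{inv}, all these maps have at least $k-g$ independent rational invariants. An invariant of $(\hat\sigma T_i^\tau)^n$ is also an invariant of $(T_i^\tau)^{2n}$. So by Theorem~\ref{count} the number is exactly $k-g$ for every non-zero power.

1. Here $a\leq1$, and Liouville integrability follows from Proposition~\ref{pois}.

2. Here $a=3$ and $k-g=(k-1)/2$. Definition~\ref{def} requires $k-r\geq k/2$ independent invariants, whatever the Poisson structure.

3. For even $k$ this is Proposition~\ref{gauge}. For odd $k$ the numbers of independent rational invariants are $(k-1)/2$ and $(k+1)/2$, and this number is preserved by birational conjugation.
\end{proof}

\begin{Example}[$k=3$]
Use the variables and parameters of Appendix~\ref{app}. The map $F_{\rm V}$ corresponds to the points $X_i=(1,x_i,x_i^2+p_i)$. The polynomial $t$ reduces to a constant multiple of
\begin{align*}
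I=\det(X_1,X_2,X_3)&=(x_1-x_2)(x_2-x_3)(x_3-x_1)\\
&\quad+p_1(x_3-x_2)+p_2(x_1-x_3)+p_3(x_2-x_1).
\end{align*}
Each $F_{ij}$ changes the sign of $I$, so $T_1=F_{13}F_{12}$ preserves it. By Theorem~\ref{main}, for any distinct $p_1$, $p_2$, $p_3$, every rational invariant of $T_1$ is algebraically dependent on $I$. In contrast, the transfer maps of $H_{\rm V}$ preserve both $\sum_ix_i$ and $\sum_i(x_i^3+3p_ix_i)$ \cite{K}.
\end{Example}

\begin{Remark}\label{ent}
Let $\sigma$ be a symmetry. The map $T_1^\sigma$ is conjugate to $F_{1k}\cdots F_{13}(F_{12}\sigma_1)$, and $F_{12}\sigma_1$ is an entwining map of the kind constructed in \cite[Section~4]{K}. Here $a\in\{1,2\}$. So replacing one factor of $T_1^F$ by this entwining map gives a Liouville integrable map for every $k$. For even $k$ it is symplectic and has exactly $k/2$ independent rational invariants.
\end{Remark}

\begin{Remark}
The extended transfer maps of \cite[Section~5]{K} are words in $S_i^H$ and $\pi_{\id}^{\pm1}$. After conjugation by $\Sigma$ they become words in $S_i$, $\pi_\tau^{\pm1}$ and $\hat\sigma$. By Proposition~\ref{pois} they are Poisson maps, for the whole $H$-list and every $k$. By Theorem~\ref{main}, the two invariants in separated variables given in \cite{K} are algebraic functions of the $I_j\circ\Sigma$.
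\end{Remark}

\section{Conclusions}\label{s6}

The transfer dynamics of both lists is governed by one integer $a\in\{0,1,2,3\}$. Very general orbits have closures of dimension $(k+a)/2-1$, and there are exactly $(k-a)/2+1$ independent rational invariants. For $a\leq2$ there is an invariant Poisson structure with $2-a$ Casimir functions. The case $a=3$ shows that reversibility, quadrirationality and a Lax representation together do not imply Liouville integrability of the transfer maps.

Our results concern rational invariants and pairwise distinct parameters. It would be useful to extend them to repeated parameters, and to write the brackets defined by \eqref{Om} explicitly in the variables $x_i$. Such formulae would also allow one to test the de-autonomisations proposed in \cite{K} for $H_{\rm I}$, $H_{\rm II}$ and $H_{\rm III}^A$, which we have not considered.

\appendix
\section{The $F$-list and the $H$-list}\label{app}

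In the normalisation of \cite{K}, the maps $(u,v)\mapsto(U,V)$ of \cite{ABS,PSTV} are as follows. The parameter $\alpha$ is attached to $u$, and $\beta$ to $v$.
\begin{align*}
&F_{\rm I}\colon && U=\alpha vP, && V=\beta uP, && P=\frac{(1-\beta)u+\beta-\alpha+(\alpha-1)v}{\beta(1-\alpha)u+(\alpha-\beta)uv+\alpha(\beta-1)v},\\
&F_{\rm II}\colon && U=\alpha vP, && V=\beta uP, && P=\frac{u-v+\beta-\alpha}{\beta u-\alpha v},\\
&F_{\rm III}\colon && U=vP/\alpha, && V=uP/\beta, && P=\frac{\alpha u-\beta v}{u-v},\\
&F_{\rm IV}\colon && U=vP, && V=uP, && P=1+\frac{\beta-\alpha}{u-v},\\
&F_{\rm V}\colon && U=v+P, && V=u+P, && P=\frac{\alpha-\beta}{u-v},\\
&H_{\rm I}\colon && U=vP, && V=u/P, && P=\frac{(\alpha-1)uv+(\beta-\alpha)u+\alpha(1-\beta)}{(\beta-1)uv+(\alpha-\beta)v+\beta(1-\alpha)},\\
&H_{\rm II}\colon && U=v+P, && V=u-P, && P=\frac{(\alpha-\beta)uv}{\beta u+\alpha v-\alpha\beta},\\
&H_{\rm III}^A\colon && U=vP/\alpha, && V=uP/\beta, && P=\frac{\alpha u+\beta v}{u+v},\\
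&H_{\rm III}^B\colon && U=vP, && V=u/P, && P=\frac{1+\beta uv}{1+\alpha uv},\\
&H_{\rm V}\colon && U=v-P, && V=u+P, && P=\frac{\alpha-\beta}{u+v}.
\end{align*}

\begin{thebibliography}{99}
\small

\bibitem{A93} Adler V.E., Recuttings of polygons, \textit{Funct. Anal. Appl.} \textbf{27} (1993), 141--143.

\bibitem{A06} Adler V.E., On a class of third order mappings with two rational invariants, arXiv:nlin/0606056.

\bibitem{ABS} Adler V.E., Bobenko A.I., Suris Yu.B., Geometry of Yang--Baxter maps: pencils of conics and quadrirational mappings, \textit{Comm. Anal. Geom.} \textbf{12} (2004), 967--1007.

\bibitem{AGV} Arnold V.I., Gusein-Zade S.M., Varchenko A.N., Singularities of differentiable maps, Vol.~II, Birkh\"auser, Boston, 1988.

\bibitem{De} Deligne P., Th\'eorie de Hodge, II, \textit{Publ. Math. IH\'ES} \textbf{40} (1971), 5--57.

\bibitem{Dr} Drinfeld V.G., On some unsolved problems in quantum group theory, \textit{Lecture Notes in Math.}, Vol.~1510, Springer, Berlin, 1992, 1--8.

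\bibitem{HK} Hone A.N.W., Kouloukas T.E., Discrete Hirota reductions associated with the lattice KdV equation, arXiv:2003.08900.

\bibitem{HKQT} Hone A.N.W., van der Kamp P.H., Quispel G.R.W., Tran D.T., Integrability of reductions of the discrete KdV and potential KdV equations, arXiv:1211.6958.

\bibitem{Iz} Izosimov A., Polygon recutting as a cluster integrable system, arXiv:2201.12503.

\bibitem{K} Kassotakis P., Invariants in separated variables: Yang--Baxter, entwining and transfer maps, \textit{SIGMA} \textbf{15} (2019), 048, arXiv:1901.01609.

\bibitem{KKN} Kassotakis P., Kouloukas T.E., Nieszporski M., On refactorization problems and rational Lax matrices of quadrirational Yang--Baxter maps, arXiv:2501.15344.

\bibitem{Ko} Kouloukas T.E., Relativistic collisions as Yang--Baxter maps, \textit{Phys. Lett.~A} \textbf{381} (2017), 3445--3449.

\bibitem{KP} Krichever I.M., Phong D.H., On the integrable geometry of soliton equations and $N=2$ supersymmetric gauge theories, \textit{J.~Differential Geom.} \textbf{45} (1997), 349--389.

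\bibitem{Ku} Kuznetsov A., Derived categories of quadric fibrations and intersections of quadrics, \textit{Adv. Math.} \textbf{218} (2008), 1340--1369.

\bibitem{MV} Moser J., Veselov A.P., Discrete versions of some classical integrable systems and factorization of matrix polynomials, \textit{Comm. Math. Phys.} \textbf{139} (1991), 217--243.

\bibitem{PSTV} Papageorgiou V.G., Suris Yu.B., Tongas A.G., Veselov A.P., On quadrirational Yang--Baxter maps, \textit{SIGMA} \textbf{6} (2010), 033, arXiv:0911.2895.

\bibitem{Se} Serre J.-P., Algebraic groups and class fields, \textit{Graduate Texts in Mathematics}, Vol.~117, Springer, New York, 1988.

\bibitem{SV} Suris Yu.B., Veselov A.P., Lax matrices for Yang--Baxter maps, \textit{J.~Nonlinear Math. Phys.} \textbf{10} (2003), suppl.~2, 223--230.

\bibitem{V91} Veselov A.P., Integrable maps, \textit{Russian Math. Surveys} \textbf{46} (1991), no.~5, 1--51.

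\bibitem{V03} Veselov A.P., Yang--Baxter maps and integrable dynamics, \textit{Phys. Lett.~A} \textbf{314} (2003), 214--221.

\bibitem{V07} Veselov A.P., Yang--Baxter maps: dynamical point of view, \textit{MSJ Mem.}, Vol.~17, Math. Soc. Japan, Tokyo, 2007, 145--167.

\bibitem{VS} Veselov A.P., Shabat A.B., Dressing chains and the spectral theory of the Schr\"odinger operator, \textit{Funct. Anal. Appl.} \textbf{27} (1993), 81--96.

\end{thebibliography}
\end{document}
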